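\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact disappearance of topological order at finite temperature in 2D color codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional color code is studied at finite temperature without the hard constrained limit. Its thermal state is shown to be exactly a mixture of states prepared by local circuits whose range does not depend on the size of the system. The smallest possible range is determined up to a numerical factor. For couplings $T\le\lambda_x\le\lambda_z$ it is $e^{\lambda_x/T}\sqrt{1+(\lambda_z-\lambda_x)/T}$. The hard constrained limit $\lambda_z\to\infty$ is singular. There an exact decomposition needs a range proportional to the linear size, and an approximate one needs a range of order $\sqrt{\ln N}$, where $3N$ is the number of plaquettes. The exact decomposition extends to every two-dimensional spin Hamiltonian with bounded commuting terms of finite range, at every nonzero temperature. This removes both the error and the dependence on system size from Hastings' theorem on the absence of topological order. The topological entropy of the color code is also given for six arbitrary couplings.
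\end{abstract}
\maketitle

\section{Introduction}

Some phases of quantum matter cannot be told apart by any local order parameter. Their ground states differ in the pattern of long-range entanglement, and their excitations are anyons. Such topological order can protect quantum information, as it does in the toric code \cite{kitaev,dennis} and in the color code \cite{bombin}. At zero temperature it is detected by a constant term in the entanglement entropy \cite{kp,lw}, which is twice as large for the color code as for the toric code \cite{karg08}.

What is left of this order in contact with a heat bath? The topological entropy of the thermal toric code was studied in Refs.~\onlinecite{cc07,iblisdir,cc08}. Kargarian \cite{karg09} solved the color code in the hard constrained limit, where one of the two types of plaquette operator has infinite coupling. Half of the topological entropy is then lost above a temperature of order $\lambda/\ln\sqrt N$, where $\lambda$ is the remaining coupling. The entropy, however, does not decide whether a mixed state is long-range entangled, because it also counts classical correlations.

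Hastings \cite{hastings} asked instead whether the thermal state is close to a mixture of states prepared by circuits of short range. He proved that it is, for all two-dimensional commuting projector Hamiltonians. His decomposition has a nonzero error, and its range grows with the logarithm of the system size. In the other direction, Tikku and Kim \cite{tikku} showed that a state of a large toric code with energy density $u$ needs a depth of order at least $u^{-(1-\alpha)/2}$, for every $\alpha>0$.

Exact decompositions have appeared more recently. Thermal states are separable at high temperature \cite{blmt}. In spin chains their entanglement is strictly finite at every temperature \cite{bcp,scalet}. Pilatowsky-Cameo, Styliaris, Bakshi and Malz \cite{psbm} showed that thermal states of chains are exactly mixtures of products over bounded blocks, and asked whether two-dimensional thermal states are mixtures of short-range entangled states. The block product form itself fails in two dimensions, where even a commuting Hamiltonian can have long-range localizable entanglement at nonzero temperature \cite{harley}.

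In this work we obtain exact decompositions in two dimensions at all temperatures. Let $R_\varepsilon$ be the smallest circuit range for which a decomposition with error $\varepsilon$ exists. There are three results.

(i) For the color code with finite couplings $\lambda_x$ and $\lambda_z$ we determine $R_0$ up to a numerical factor, Eq.~(\ref{main}). It stays bounded as the system grows.

(ii) In the hard constrained limit $R_0$ is proportional to the linear size, and $R_\varepsilon$ is of order $\sqrt{\ln N}$, Eq.~(\ref{hard}).

(iii) For every two-dimensional Hamiltonian with bounded commuting terms of finite range, $R_0\le e^{O(1+1/T)}$ independently of the size, Eq.~(\ref{general}). This strengthens the theorem of Ref.~\onlinecite{hastings}, and answers the exact form of the question of Ref.~\onlinecite{psbm} for commuting Hamiltonians.

We start from Hastings' expansion in thermally created holes. The rare terms without a hole, which he discards, are merged with other terms, as is done for chains in Ref.~\onlinecite{psbm}. In a chain one hole already cuts the system. In the plane it does not, and a term without holes can be topologically ordered. The new step is to cut the system along lines that join the holes. This costs a factor exponential in the length of the lines, while the unwanted term is exponentially small in the area.

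The paper is arranged as follows. Sec.~\ref{notation} fixes the notation, and Sec.~\ref{thermal} gives the thermal state and its topological entropy. Sec.~\ref{blocks} states two lemmas, which are proved in the Appendix. The color code is coarse grained in Sec.~\ref{coarse}, and an inequality for closed strings is derived in Sec.~\ref{strings}. Results (i) and (ii) follow in Sec.~\ref{range}, and result (iii) in Sec.~\ref{open}. We conclude in Sec.~\ref{conclusions}.

\section{color code and trivial states: fixing notations\label{notation}}

We draw the hexagonal 2-colex through its dual. The plaquettes $p$ are the points $i\mathbf e_1+j\mathbf e_2$ of a triangular lattice, where $\mathbf e_1,\mathbf e_2$ are unit vectors at $60^\circ$. The color $c(p)\in\{r,g,b\}$ is given by $i-j$ modulo 3, and $\bar c,\bar{\bar c}$ denote the two colors other than $c$. The coordinates are taken modulo $L$, a multiple of 3, so that there are $N=L^2/3$ plaquettes of each color. One qubit sits at the center of each elementary triangle.

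Let $X_p$ and $Z_p$ be the products of $\sigma^x$ and of $\sigma^z$ over the six triangles around $p$. These operators commute, and
\begin{equation}
H=-\sum_p\left(\lambda_x^{c(p)}X_p+\lambda_z^{c(p)}Z_p\right),
\label{ham}
\end{equation}
with positive couplings. The only relations among the $X_p$ say that their products over the three colors are equal. The same holds for the $Z_p$.

Plaquettes of one color form a lattice generated by $\mathbf a_1=\mathbf e_1+\mathbf e_2$ and $\mathbf a_2=2\mathbf e_2-\mathbf e_1$. Two neighbors in this lattice are the tips of a rhombus made of two triangles, which we call a link. The product of $\sigma^z$ along a path of links is a colored string. It anticommutes with $X_p$ at its two ends and commutes with all other plaquette operators. Strings of $\sigma^x$ act in the same way on the $Z_p$.

The \emph{range} of a unitary circuit $U$ is its depth times the largest diameter of a gate \cite{hastings}. If the range is $R$, then $U^\dagger OU$ is supported within distance $R$ of the support of $O$. We call a state \emph{$R$-trivial} if it has the form
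\begin{equation}
\sum_\alpha w_\alpha\,U_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|U_\alpha^\dagger ,
\label{trivial}
\end{equation}
where the $w_\alpha$ are probabilities, the $|\phi_\alpha\rangle$ are product states, and each $U_\alpha$ has range at most $R$. This is the mixture form of Hastings' definition, as used in Refs.~\onlinecite{psbm,lly}. No ancillas are involved.

We write $R_\varepsilon$ for the smallest integer $R\ge1$ such that $\rho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$, with $\beta=1/T$, is within trace distance $\varepsilon$ of an $R$-trivial state. The letter $C$ stands for numerical constants, and $\asymp$ means equality up to such constants.

\section{thermal density matrix and topological entropy\label{thermal}}

As in Ref.~\onlinecite{karg09} we set $k_\mu^c=-\ln\tanh\beta\lambda_\mu^c$ for $\mu=x,z$. Then
\begin{equation}
\rho\propto\prod_p\left(1+e^{-k_x^{c(p)}}X_p\right)\left(1+e^{-k_z^{c(p)}}Z_p\right).
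\label{rho}
\end{equation}
The eigenvalues of the $X_p$ and those of the $Z_p$ are two independent families. Each family consists of independent signs with means $e^{-k}$, conditioned on the relations among the colors.

For a set $Q$ of plaquettes put $t(Q)=\prod_{p\in Q}e^{-k_x^{c(p)}}$. Let $K$ run over the empty set and the three unions of two color classes. The conditioning event has probability $\frac14\sum_Kt(K)\ge\frac14$, and
\begin{equation}
\Big\langle\prod_{p\in Q}X_p\Big\rangle=\frac{\sum_Kt(Q\triangle K)}{\sum_Kt(K)}\ge t(Q),
\label{mean}
\end{equation}
where $\triangle$ is the symmetric difference. The same holds for the $Z_p$. For fixed $Q$ the mean tends to $t(Q)$ as $N\to\infty$.

Let $G_A$ be the group of products of plaquette operators supported in a region $A$. The reduced state $\rho_A=2^{-|A|}\sum_{g\in G_A}\langle g\rangle g$ is constant on each joint eigenspace of $G_A$. Its entropy is therefore
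\begin{equation}
S_A=\ln\left(2^{|A|}/|G_A|\right)+\mathcal S_A^x+\mathcal S_A^z ,
\label{entropy}
\end{equation}
where $\mathcal S_A^\mu$ is the Shannon entropy of the eigenvalues of type $\mu$.

We use the regions of Ref.~\onlinecite{karg09}. They are an annulus $A_1=A_2\cup A_3$, two overlapping arcs $A_2$ and $A_3$, and $A_4=A_2\cap A_3$, with $S_{topo}=-S_1+S_2+S_3-S_4$. For these regions $G_A$ is generated by the plaquettes inside $A$ and, in the case of the annulus, by the closed strings around the hole. The first term of Eq.~(\ref{entropy}) contributes $4\ln2$ \cite{karg08,karg09}.

Let $N\to\infty$. The entropies of the single plaquettes then cancel in $S_{topo}$. The closed string of color $c$ measures the product $\theta_c$ of the signs of the $\bar c$- and $\bar{\bar c}$-plaquettes that touch the hole. If $\Sigma^c$ plaquettes of color $c$ touch the hole, the four outcomes with $\theta_r\theta_g\theta_b=1$ have probabilities
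\begin{equation}
\pi_\mu(\theta)=\frac14\Big(1+\sum_c\theta_c\,e^{-k_\mu^{\bar c}\Sigma^{\bar c}-k_\mu^{\bar{\bar c}}\Sigma^{\bar{\bar c}}}\Big).
\end{equation}
Hence, for six arbitrary couplings,
\begin{equation}
S_{topo}=4\ln2+\sum_{\mu=x,z}\sum_\theta\pi_\mu(\theta)\ln\pi_\mu(\theta).
\label{topo}
\end{equation}

Setting $k_z^c=0$ gives the thermodynamic limit found in Ref.~\onlinecite{karg09}. Equation (\ref{topo}) is a simple extension of it, and the additivity of the two sectors is familiar from the toric code \cite{cc07,cc08}. Notice that $S_{topo}$ is positive for every finite annulus at every finite temperature. It cannot tell us whether long-range entanglement only decays or ends at a finite length. We now turn to that question.

\section{commuting operators on blocks\label{blocks}}

Let the sites be grouped into blocks $f$. By a positive combination we mean a linear combination with nonnegative coefficients. The first tool is a consequence of the work of Bravyi and Vyalyi \cite{bv}, and is also used in Ref.~\onlinecite{hastings}.

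\medskip
\noindent\textbf{Lemma 1.} \emph{Let the blocks be the vertices of a graph of degree at most four without multiple edges. Let $P_f\ge0$ act on block $f$, let $B_e\ge0$ act on the two blocks joined by the edge $e$, and let all these operators commute. Then $\prod_fP_f\prod_eB_e$ is a positive combination of pure states, each prepared from a product state by eight layers of gates. Every gate acts on one block or on two adjacent blocks.}
\medskip

The second tool removes factors that act on more than two blocks, provided they are close to the identity. Closeness is measured by the submultiplicative norm
\begin{equation}
\|O\|_\pi=\min\Big\{\sum_\alpha\prod_f\|o_{\alpha f}\|:\ O=\sum_\alpha\bigotimes_fo_{\alpha f}\Big\}.
\end{equation}
Consider a product of commuting Hermitian factors
\begin{equation}
\Omega=\prod_fP_f\prod_jB_j\prod_v(1+Y_v),
\label{omega}
\end{equation}
where $P_f\ge0$ acts on block $f$ and $B_j\ge0$. We call the $B_j$ bonds. To each $v$ we assign a nonempty set $F_v$ of at most $q$ blocks and a set $I_v$ of at most $r$ bonds. We require the following, for some $\eta,b>0$.

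(a) The operators $Y_v$ and $B_j$, $j\in I_v$, are sums of tensor products over the blocks of $F_v$. The factors in these products commute with every $P_f$ and with every bond outside $I_v$.

(b) Each block lies in at most $\Delta$ of the sets $F_v$, and each bond lies in at most $m$ of the sets $I_v$.

(c) Each bond that lies in some $I_v$ satisfies $B_j\ge m\eta$ and $\|B_j\|_\pi\le b$, where $m\eta\le b$.

\medskip
\noindent\textbf{Lemma 2.} \emph{Suppose that (a)--(c) hold and that, for all $v$,}
\begin{equation}
\|Y_v\|_\pi\le(4\Delta)^{-q}\left(\frac{\eta}{2b}\right)^{r}.
\label{small}
\end{equation}
\emph{Then $\Omega$ is a positive combination of operators}
\begin{equation}
\prod_fP_f(1+h_f)\prod_{j\in I}(B_j-n_j\eta),
\label{form}
\end{equation}
\emph{in which all factors are positive semidefinite and commute. Here $h_f$ acts on block $f$, $I$ is a subset of the bonds, and the $n_j$ are nonnegative integers.}
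\medskip

The commutation in the conclusion is essential, since it allows us to apply Lemma 1 afterwards. Without bonds, Lemma 2 is a separability statement of the kind proved in Ref.~\onlinecite{blmt}.

\section{coarse graining of the thermal density matrix\label{coarse}}

From here to the end of Sec.~\ref{range} the couplings do not depend on color. By symmetry we may assume $\lambda_x\le\lambda_z$, that is, $k_x\ge k_z$. We take $L/3$ to be a power of two, so that blocks of many sizes fit on the torus. The lower bounds below do not need this choice.

Let $\ell\le L/3$ be a power of two. The plaquettes $v$ whose two coordinates are multiples of $\ell$ will be called \emph{corners}. We first move all excitations to the corners. The resulting flow $k\to\ell^2k$ is known for the thermal toric code, where it was realized by local channels \cite{szh}. Here we need it in the form of a mixture of unitary circuits.

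To each corner we attach the cell
\begin{equation}
D_v=\{v+i\mathbf a_1+j\mathbf a_2:\ 0\le i,j<\ell\}.
\end{equation}
Since $\ell$ is prime to 3, the corners of one color form a lattice generated by $\ell\mathbf a_1$ and $\ell\mathbf a_2$. The cells therefore partition the plaquettes. For each subset $Q\subseteq D_v$ of even size there is a product $\gamma_Q$ of $\sigma^z$ strings, on links within the cell, which anticommutes with $X_p$ exactly when $p\in Q$.

Let $\Pi_Q$ project onto $X_p=-1$ on $Q$ and $X_p=1$ on $D_v\setminus Q$. The operator $\prod_{p\in D_v}(1+e^{-k_x}X_p)/2$ is the average of $\Pi_Q$ over a random set $Q$, which contains each $p$ independently with probability $(1-e^{-k_x})/2$. The size of $Q$ is even with probability $(1+\tau_x)/2$, where
\begin{equation}
\tau_\mu=e^{-\ell^2k_\mu}.
\end{equation}
Draw $Q_+$ and $Q_-$ from this distribution conditioned on even and on odd size. With $\Phi=\prod_{p\in D_v}X_p$ define
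\begin{equation}
U=\gamma_{Q_+}\frac{1+\Phi}{2}+\gamma_{Q_-\triangle\{v\}}\frac{1-\Phi}{2}.
\end{equation}
Both strings commute with $\Phi$, so $U$ is unitary. It maps $\Pi_\emptyset$ to $\Pi_{Q_+}$ and $\Pi_{\{v\}}$ to $\Pi_{Q_-}$. Writing $\mathbb E$ for the average over $Q_\pm$, we get
\begin{equation}
\prod_{p\in D_v}\frac{1+e^{-k_x}X_p}{2}
=\mathbb E\,U\Big[\frac{1+\tau_xX_v}{2}\!\prod_{p\in D_v\setminus v}\!\frac{1+X_p}{2}\Big]U^\dagger .
\end{equation}

The same construction applies to the $Z_p$, with $U=1$ if $k_z=0$. Each $U$ commutes with all plaquette operators except those of its own cell and type. We can thus apply these identities one after another, and obtain
\begin{equation}
\rho=\mathbb E\;\mathcal U\rho'\,\mathcal U^\dagger ,
\label{rg}
\end{equation}
where
\begin{equation}
\rho'\propto\prod_v(1+\tau_xX_v)(1+\tau_zZ_v)\ {\prod_p}'\,\frac{1+X_p}{2}\,\frac{1+Z_p}{2}.
\label{rhoprime}
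\end{equation}
The primed product omits the corners. Each gate of $\mathcal U$ has diameter $O(\ell)$ and overlaps a bounded number of others. The order of the gates is free, so $\mathcal U$ can be chosen to have bounded depth.

Next we divide the qubits into blocks. The corners form a triangular lattice of spacing $\ell$, and the blocks $f$ are its triangles. A plaquette that is not a corner either lies inside one block, or lies on a side $e$ and acts on the two blocks sharing that side. A corner acts on six blocks. We write $O^f$ for the part of a product of Pauli matrices that acts on $f$.

Let $p_1,\dots,p_{\ell-1}$ be the plaquettes on a side, numbered from its end $v$, and let $f$ be either adjacent block. The operators $X_{p_i}^f$ and $Z_{p_j}^f$ share three qubits if $i=j$, one if $|i-j|=1$, and none otherwise. Their commutation is thus described by the binary tridiagonal matrix $M$ whose three diagonals consist of ones.

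The determinants of these matrices obey $d_n=d_{n-1}+d_{n-2}$ modulo 2, with $d_0=d_1=1$. They vanish only for $n\equiv2$ modulo 3. Since $n=\ell-1$, the matrix $M$ is invertible. Let $u$ solve $Mu=(1,0,\dots,0)^T$ modulo 2, and define
\begin{equation}
\bar X_v=X_v\prod_{e\ni v}\ \prod_{i=1}^{\ell-1}X_{p_i(e)}^{u_i}.
\end{equation}
Define $\bar Z_v$ in the same way. Both act on the six blocks around $v$. For $\ell=1$ the products are empty.

Each $\bar X_v^f$ commutes with every $Z_p$ for which $p$ is not a corner. For $p$ inside $f$ this follows from $[\bar X_v,Z_p]=0$. Plaquettes on different sides of $f$ have only the block $f$ in common, so their parts on $f$ commute. Among the side plaquettes, the single qubit operator $X_v^f$ anticommutes only with $Z_{p_1}$ on each of the two sides of $f$ that meet at $v$. The choice of $u$ cancels exactly these signs. The same argument applies to $\bar Z_v^f$.

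The projectors in Eq.~(\ref{rhoprime}) allow us to replace $X_v,Z_v$ by $\bar X_v,\bar Z_v$. Let $P_f$ be the product of the projectors inside $f$, and $\Pi_e$ the product of those on the side $e$. Then
\begin{equation}
\rho'\propto\prod_fP_f\prod_e\Pi_e\prod_v(1+\tau_z\bar Z_v)\prod_v(1+\tau_x\bar X_v),
\label{blockrho}
\end{equation}
and all $\bar X_v^f$ and $\bar Z_v^f$ commute with all $P_f$ and $\Pi_e$.

\section{closed strings in trivial states\label{strings}}

Crossing strings are known to obstruct short circuits \cite{bhv,haah,tikku,cong,lly}, and a related entropic uncertainty principle holds for ground states on a torus \cite{jkq}. We need a form of the obstruction that remains useful when one of the two expectation values is very small.

Let $W$, $\gamma$ and $\gamma'$ be Hermitian products of Pauli matrices, where $\gamma$ commutes with $\gamma'$ and anticommutes with $W$. Suppose that no qubit lies within distance $R$ of all three supports. We claim that every $R$-trivial state satisfies
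\begin{equation}
\langle W\rangle^2+\langle\gamma\gamma'\rangle^2\le1 .
\label{uncertainty}
\end{equation}

The unit disk is convex, so it suffices to treat one term of Eq.~(\ref{trivial}). After conjugation by its circuit the state is a product state $|0\rangle$, and the three supports have no common qubit. Let $\Pi$ project onto $|0\rangle$ on the support of $W$. Write $\Pi=\Pi_1\Pi_2$, where $\Pi_1$ acts inside the support of $\gamma$ and $\Pi_2$ acts outside it. Then $\Pi_2\gamma|0\rangle=\gamma|0\rangle$ and $\Pi_1\gamma'|0\rangle=\gamma'|0\rangle$. Hence
\begin{equation}
|\langle0|\gamma'\gamma|0\rangle|=|\langle0|\gamma'\,\Pi\,\gamma|0\rangle|\le\|\Pi\gamma|0\rangle\| .
\end{equation}
The right-hand side is the fidelity between the reductions of $\gamma|0\rangle$ and $|0\rangle$ to the support of $W$. Their trace distance is therefore at most $(1-\langle\gamma\gamma'\rangle^2)^{1/2}$ \cite{fvg}. The means of $W$ in these two states are $-\langle W\rangle$ and $\langle W\rangle$, so the trace distance is at least $|\langle W\rangle|$. This proves Eq.~(\ref{uncertainty}).

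To apply it, assume $L\ge100R$ and put $s=10R$. Take a green plaquette $p_0$ and the rhombus spanned from it by $s\mathbf a_1$ and $s\mathbf a_2$. The opposite tip $p_1$ is at distance $3s$. Let $\gamma$ and $\gamma'$ be the green $\sigma^z$ strings from $p_0$ to $p_1$ along the two halves of the boundary. The closed string $W_z=\gamma\gamma'$ is the product of $Z_p$ over the $2s^2$ red and blue plaquettes inside the rhombus.

Let $W_x$ be the product of $X_p$ over the green and blue plaquettes within distance $s$ of $p_0$. There are fewer than $4s^2$ of them. This operator contains $X_{p_0}$ but not $X_{p_1}$, so it anticommutes with $\gamma$. Every triangle has one green and one blue vertex, so $W_x$ is supported within distance 1 of the circle of radius $s$ around $p_0$.

The two halves of the rhombus meet at angles of $60^\circ$. A qubit within distance $R$ of both is therefore within $3R$ of a tip, and is farther than $R$ from the support of $W_x$. Thus every $R$-trivial state obeys
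\begin{equation}
\langle W_x\rangle^2+\langle W_z\rangle^2\le1 ,
\label{loops}
\end{equation}
although $W_x$ and $W_z$ commute. In the thermal state, Eq.~(\ref{mean}) gives
\begin{equation}
\langle W_\mu\rangle\ge e^{-400R^2k_\mu}.
\label{thermalloops}
\end{equation}

\section{range of thermal entanglement\label{range}}

\subsection{finite values of $\lambda_x$ and $\lambda_z$}

We apply Lemma 2 to Eq.~(\ref{blockrho}) with $Y_v=\tau_x\bar X_v$. The bonds are the projectors $\Pi_e$ and the operators $1+\tau_z\bar Z_v$. Let $I_v$ consist of the seven bonds $1+\tau_z\bar Z_{v'}$, where $v'$ is $v$ or a neighboring corner. Let $F_v$ consist of the blocks that touch these seven corners.

Condition (a) holds for the following reasons. All $\bar X_v^f$ and $\bar Z_v^f$ commute with the $P_f$ and $\Pi_e$. The $\bar Z_v^f$ commute with each other. Finally, $\bar X_v$ shares no block with any $\bar Z_{v'}$ outside $I_v$.

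Conditions (b) and (c) hold with $q=24$, $\Delta=12$, $r=m=7$, $b=2$ and $\eta=(1-\tau_z)/7$. Equation (\ref{small}) becomes
\begin{equation}
\tau_x\le48^{-24}\left(\frac{1-\tau_z}{28}\right)^7 .
\label{taucond}
\end{equation}
If $\ell^2k_x\ge1$, then $1-\tau_z\ge1-e^{-k_z/k_x}\ge k_z/2k_x$. Since $24\ln48+7\ln56<122$, Eq.~(\ref{taucond}) holds when
\begin{equation}
\ell^2k_x\ge122+7\ln(k_x/k_z).
\label{ellcond}
\end{equation}

Consider one of the resulting terms (\ref{form}). If the bond at the corner $v$ survives in it, then $h_f$ commutes with $\bar Z_v$, and hence with $\bar Z_v^f$. We may therefore split the term over the joint eigenspaces of the $\bar Z_v^f$ of all surviving corners. On each eigenspace the corner bonds are nonnegative numbers. The projector onto the eigenspace is a product of single block operators that commute with the other factors.

What remains has the form required by Lemma 1, with two-block factors coming only from the sides. Thus $\rho'$ is $C\ell$-trivial, and by Eq.~(\ref{rg}) so is $\rho$. We take the smallest power of two that satisfies Eq.~(\ref{ellcond}). If it exceeds $L/3$, we use instead one gate on the whole lattice.

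For the converse, suppose that $\rho$ is $R$-trivial with $R\le L/100$, and put $y=800R^2k_x$. Equations (\ref{loops}) and (\ref{thermalloops}) give
\begin{equation}
e^{-y}+e^{-yk_z/k_x}\le1 .
\label{ycond}
\end{equation}
Since $k_z\le k_x$, this implies $y\ge\ln2$. It also implies $e^{-y}\le yk_z/k_x$, so that $k_x/k_z\le ye^y\le e^{2y}$. Averaging the two bounds on $y$ yields $y\ge\frac14[1+\ln(k_x/k_z)]$.

The upper and lower bounds match. At every temperature $0<T<\infty$ we have
\begin{equation}
\begin{gathered}
\tfrac1{100}\min(L,\xi)\le R_0\le C\min(L,\xi),\\
\xi=1+\sqrt{\frac{1+\ln(k_x/k_z)}{k_x}} .
\end{gathered}
\label{main}
\end{equation}

Let us look at the low temperature behavior. For $T\le\lambda_x$ we have $k_\mu\asymp e^{-2\lambda_\mu/T}$, and therefore
\begin{equation}
\xi\asymp e^{\lambda_x/T}\sqrt{1+\frac{\lambda_z-\lambda_x}{T}} .
\label{lowT}
\end{equation}
The exponential is the mean distance between the cheaper excitations. For equal couplings the range becomes comparable to the system size at $T=\lambda_x/(\ln\sqrt N+O(1))$. This gives a precise meaning to the dropping temperature estimated in Ref.~\onlinecite{karg09}.

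The square root is not visible in the density of the cheaper excitations. When $\lambda_z\gg\lambda_x$, the closed $\sigma^z$ strings have means very close to one. Equation (\ref{loops}) then requires the means of the $\sigma^x$ strings to be very close to zero, which takes a larger area.

\subsection{finite value of $\lambda_x$ but $\lambda_z\to\infty$}

Now let $k_z=0$ and $0<k_x<\infty$. Equation (\ref{ycond}) has no solution, so $R_0>L/100$ at every finite temperature. We show next that a bounded range is not sufficient even when an error is allowed.

Place $n=\lfloor L/150R\rfloor^2$ translates of the pair $(W_x,W_z)$ on a grid of spacing $150R$, and put $w=e^{-400R^2k_x}$. All these operators commute. Consider the test that measures them, and accepts if every $W_z$ equals 1 and the sum of the $W_x$ is at least $nw/2$.

For independent plaquette signs the $W_x$ are independent, with means at least $w$. By Hoeffding's inequality the test then fails with probability at most $e^{-nw^2/8}$. The conditioning of Sec.~\ref{thermal} multiplies this by at most 4.

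In a pure $R$-trivial state the outcomes for different pairs are independent, because the pairs are more than $2R$ apart. Let $x_i$ and $z_i$ be the means for the $i$th pair. If $\sum_ix_i\le nw/4$, Hoeffding's inequality bounds the acceptance probability by $e^{-nw^2/32}$. Otherwise $\sum_ix_i^2\ge nw^2/16$. Equation (\ref{loops}) gives $1-z_i\ge x_i^2/2$, so the acceptance probability is at most
\begin{equation}
\prod_i\frac{1+z_i}{2}\le e^{-\sum_ix_i^2/4}\le e^{-nw^2/64}.
\end{equation}
This bound passes to mixtures. The trace distance from $\rho$ to every $R$-trivial state is thus at least $1-5e^{-nw^2/64}$. If $R^2\le\ln N/1600k_x$, then $w^2\ge N^{-1/2}$, and the distance tends to one as $N\to\infty$.

Conversely, let $\ell$ be the smallest power of two with $\ell^2k_x\ge2\ln N$, so that $\tau_x\le N^{-2}$. Equation (\ref{blockrho}) contains at most $3N$ factors $1+\tau_x\bar X_v$. Omitting them changes each eigenvalue of $\rho'$ by a relative amount $O(1/N)$. The remaining state is $C\ell$-trivial, by the splitting over the $\bar Z_v^f$ and Lemma 1.

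For fixed $k_x$, fixed $0<\varepsilon<1$ and all large $N$, we conclude that
\begin{equation}
R_0\asymp L,\qquad R_\varepsilon\asymp\sqrt{\frac{\ln N}{k_x}} .
\label{hard}
\end{equation}
The state of Ref.~\onlinecite{karg09} is in addition restricted to one topological sector. The lower bounds involve only plaquette operators, so they hold for that state as well.

A growth of the range with $N$, as in Ref.~\onlinecite{hastings}, is therefore unavoidable under the hard constraint. By Eq.~(\ref{main}), any finite $\lambda_z$ removes it.

\section{open boundaries and general commuting Hamiltonians\label{open}}

So far we have used the string operators of the color code. The existence of an exact decomposition does not depend on them. Consider an $L\times L$ periodic square lattice of sites of dimension at most $d$, with distances measured in the maximum norm. Let
\begin{equation}
H=\sum_sH_s,\qquad0\le H_s\le J,\qquad[H_s,H_{s'}]=0,
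\label{commuting}
\end{equation}
where $H_s$ acts on the four sites of the unit square $s$.

Any two-dimensional spin Hamiltonian with bounded commuting terms of finite range takes this form after grouping sites and shifting energies. A planar system is included by padding it with sites of dimension one. This covers triangular color codes, other 2-colexes with bounded plaquettes, quantum doubles and string-net models. Equation (\ref{ham}) with six arbitrary finite couplings is the case $d=4$, with two qubits per site. No translation invariance is assumed.

Put $\delta=\frac12e^{-\beta J}$, $w_s=e^{-\beta H_s}$ and $u_s=w_s-\delta$. Then
\begin{equation}
\delta\le u_s\le1-\delta,\qquad0\le u_sw_s^{-1}\le1-\delta .
\label{ubounds}
\end{equation}
We choose
\begin{equation}
\ell=\left\lceil156\,\delta^{-1}\ln(d/\delta)\right\rceil .
\label{ellgeneral}
\end{equation}
If $L<6\ell$, a single gate suffices. Otherwise, select $\lfloor L/2\ell\rfloor\ge3$ horizontal bands of $\ell$ rows of squares, with successive bands displaced by between $2\ell$ and $4\ell$. Select vertical bands in the same way. The bands intersect in boxes $D_v$ of $\ell\times\ell$ squares.

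Number the squares of a box from 1 to $n=\ell^2$. Substituting $w_i=\delta+u_i$ for one square after another gives
\begin{equation}
\prod_{i=1}^nw_i=\sum_{i=1}^n\delta\,u_1\cdots u_{i-1}w_{i+1}\cdots w_n+\prod_{i=1}^nu_i .
\end{equation}
In the $i$th term of the sum the square $i$ carries no operator, and we call it a hole. The last product has no hole. We add it to the term $i=1$, which multiplies that term by $1+Y_v$, with
\begin{equation}
Y_v=\delta^{-1}u_1\prod_{i=2}^nu_iw_i^{-1}.
\label{Y}
\end{equation}
For the other terms we set $Y_v=0$. Doing this in every box, we write $e^{-\beta H}$ as a positive combination of operators
\begin{equation}
\Omega=\prod_{s\ \mathrm{not\ a\ hole}}\tilde w_s\ \prod_v(1+Y_v),
\end{equation}
with one hole in each box. Each $\tilde w_s$ is $u_s$ or $w_s$, so $\delta\le\tilde w_s\le1$.

Fix one such $\Omega$. Join the holes of horizontally adjacent boxes by a path of squares. The path follows the row of the first hole into the gap between the boxes, moves vertically to the row of the second hole, and follows that row to its end. Join vertically adjacent holes in the same way, with rows and columns exchanged.

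Each path stays in its band and has at most $6\ell$ interior squares. Inside a box the paths are four straight rays from the hole, so different paths meet only at holes. The lines through the centers of these squares divide the sites into blocks $f$ of diameter at most $5\ell$.

A square on no path acts within one block. Let $P_f$ be the product of the $\tilde w_s$ of these squares in $f$. An interior square of a path $e$ acts on the two blocks adjacent to $e$. Let $B_e$ be the product of their $\tilde w_s$. Then $\Omega$ has the form (\ref{omega}). We take for $I_v$ the four paths that end in $D_v$, and for $F_v$ the four blocks that meet there. Thus $q=r=\Delta=4$ and $m=2$.

We check condition (a). Two bonds have at most one block in common. The operator Schmidt factors of $B_e$ therefore commute with the other bonds and with the $P_f$, as explained in Appendix \ref{appA}. The operator $Y_v$ commutes with $P_f$, and acts on no site touched by a bond outside $I_v$. In each block, average its tensor factors over conjugation by the unitaries of the algebra generated by $P_f$ and by all operators on those sites. This leaves $Y_v$ unchanged and gives the factors required in (a).

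It remains to estimate the norms. An operator $O$ on one square satisfies $\|O\|_\pi\le d^6\|O\|$, as one sees by expanding it in matrix units on three of the four sites. If the square lies within one block, then $\|O\|_\pi=\|O\|$. Hence (c) holds with
\begin{equation}
\eta=\tfrac12\delta^{6\ell},\qquad b=d^{36\ell}.
\end{equation}
Only $2\ell-1$ squares of a box act on more than one block. Equations (\ref{ubounds}) and (\ref{Y}) then give
\begin{equation}
\|Y_v\|_\pi\le\delta^{-1}d^{12\ell}e^{-\delta\ell^2}.
\end{equation}
Condition (\ref{small}) is therefore met when
\begin{equation}
\delta\ell^2\ge24\ln2+(24\ell+1)\ln\frac1\delta+156\,\ell\ln d .
\end{equation}
The left-hand side grows with the area of a box, and the right-hand side only with its side. Since $\delta\le\frac12$, the right-hand side is at most $156\,\ell\ln(d/\delta)$, and the choice (\ref{ellgeneral}) is sufficient.

Lemma 2 now removes all the $Y_v$, and Lemma 1 applies to every resulting term. The circuits have eight layers of gates of diameter at most $10\ell$. For every Hamiltonian (\ref{commuting}), every $T>0$ and every $L$, we arrive at
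\begin{equation}
R_0\le80\left\lceil312\,e^{\beta J}\left(\beta J+\ln2d\right)\right\rceil .
\label{general}
\end{equation}

Equation (\ref{lowT}) shows that an exponential dependence on $\beta$ is necessary. We have made no assumption on the decay of correlations, so Eq.~(\ref{general}) also holds in phases with broken symmetry and at thermal critical points. All correlations beyond the distance $2R_0$ are carried by the classical weights in Eq.~(\ref{trivial}).

\section{conclusions\label{conclusions}}

The topological entropy of the thermal color code decays with the area of the region but never vanishes. We have shown that long-range entanglement nevertheless ends at a finite length, and Eq.~(\ref{main}) gives this length up to a numerical factor. It depends on both types of excitation, and diverges as $\sqrt{\lambda_z}$ when the hard constraint is approached. The hard constrained state is thus qualitatively different from every state with finite couplings.

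The exact decomposition holds for all two-dimensional spin Hamiltonians with bounded commuting terms of finite range. The reason is that the absence of a thermal hole is suppressed by an area, while a cut costs only a length.

Several questions remain. For couplings that depend on color we have proved that $R_0$ is bounded, but have not given matching bounds. We have not addressed the cost of sampling the classical weights. Finally, both lemmas rely on commutation, and the question of Ref.~\onlinecite{psbm} remains open for noncommuting Hamiltonians.

\appendix

\section{proof of Lemma 1\label{appA}}

For an edge $e$ joining $f$ and $f'$, take an operator Schmidt decomposition $B_e=\sum_\alpha o_\alpha\otimes o'_\alpha$. Let $O$ commute with $B_e$ and act trivially on $f'$. The $o'_\alpha$ are linearly independent, so $O$ commutes with each $o_\alpha$. This applies to $P_f$ and to every other bond at $f$. Repeating the argument for the other bond shows that the algebras generated on $f$ by different bonds and by $P_f$ commute with each other.

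These algebras are closed under the adjoint. By the structure theorem for commuting matrix algebras \cite{bv}, the space of the block decomposes as
\begin{equation}
\mathcal H_f=\bigoplus_\alpha\Big(\mathcal H_{f0}^\alpha\otimes\bigotimes_{e\ni f}\mathcal H_{fe}^\alpha\Big).
\end{equation}
All the operators preserve the summands. Within a summand $P_f$ acts on $\mathcal H_{f0}^\alpha$, and the factors of $B_e$ act on $\mathcal H_{fe}^\alpha$.

Fix one summand for every block. There the operator $\prod_fP_f\prod_eB_e$ has a basis of eigenvectors $\bigotimes_f|\phi_f\rangle\otimes\bigotimes_e|\phi_e\rangle$, with $|\phi_f\rangle\in\mathcal H_{f0}$ and $|\phi_e\rangle\in\mathcal H_{fe}\otimes\mathcal H_{f'e}$. The eigenvalues are nonnegative.

One layer of single block gates prepares $|\phi_f\rangle\otimes\bigotimes_{e\ni f}|0_{fe}\rangle$ in every block, where the $|0_{fe}\rangle$ are arbitrary unit vectors. For each edge, a gate on its two blocks then maps $|0_{fe}\rangle|0_{f'e}\rangle$ to $|\phi_e\rangle$. It acts as the identity on the other factors and summands. Each edge meets at most six others, so these gates fit into seven layers.

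\section{proof of Lemma 2\label{appB}}

We include the factors $1+Y_v$ one at a time. The induction hypothesis is that the current product $\Omega'$ is a positive combination of terms (\ref{form}) with commuting factors and with two further properties. Each $h_f$ is Hermitian, and $\Delta\|h_f\|$ is at most the number of included $v$ with $f\in F_v$. Each $n_j$ is at most the number of included $v$ with $j\in I_v$. By (b) and (c), these properties make all factors positive semidefinite. At the start $h_f=0$, $n_j=0$, and $I$ contains all bonds.

Write $\mathrm{Re}\,O=(O+O^\dagger)/2$. The next operator $Y_v$ commutes with $\Omega'$, so
\begin{equation}
(1+Y_v)\Omega'=\Omega'+\mathrm{Re}(Y_v\Omega').
\end{equation}
The right-hand side is linear in $\Omega'$. We can thus treat each term $\omega$ separately, even though $Y_v$ need not commute with it. Write $\omega=\omega_0K\sigma$, where
\begin{equation}
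K=\prod_{j\in I\cap I_v}(B_j-n_j\eta),\qquad\sigma=\bigotimes_{f\in F_v}(1+h_f),
\end{equation}
and $\omega_0$ contains the remaining factors. The operator $\omega_0$ commutes with $K$, $\sigma$ and $Y_v$. Put $r'=|I\cap I_v|$, $q'=|F_v|$ and $G=\eta^{-r'}Y_vK\sigma$. Then
\begin{equation}
\omega+\mathrm{Re}(Y_v\omega)=\omega_0(K-\eta^{r'})\sigma+\eta^{r'}\omega_0(\sigma+\mathrm{Re}\,G).
\label{split}
\end{equation}

For the first part, write each factor of $K$ as $\eta+[B_j-(n_j+1)\eta]$ and expand. The constant $\eta^{r'}$ cancels. What is left is a positive combination of terms of the required form, with the $h_f$ unchanged.

In the second part the bonds of $I_v$ no longer appear as factors. Let $\mathcal A_f$ be the algebra of operators on $f$ that commute with $P_f$ and with all $B_j$, $j\in I\setminus I_v$. It contains the identity and is closed under the adjoint. By (a) and the induction hypothesis, $G$ belongs to $\bigotimes_{f\in F_v}\mathcal A_f$. Condition (c) gives $\|B_j-n_j\eta\|_\pi\le2b$, and therefore
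\begin{equation}
\|G\|_\pi\le\|Y_v\|_\pi\left(\frac{2b}{\eta}\right)^{r'}2^{q'}\le(2\Delta)^{-q'}.
\end{equation}

Take a decomposition of $G$ that attains this norm. Average each factor over conjugation by the unitaries of the commutant of $\mathcal A_f$. This leaves $G$ unchanged, puts the factor in $\mathcal A_f$, and does not increase its norm.

Now split each factor into its Hermitian and anti-Hermitian parts. Then $\mathrm{Re}\,G$ becomes a sum of tensor products of Hermitian elements of the $\mathcal A_f$. The norms of these products add up to at most $2^{q'}\|G\|_\pi\le\Delta^{-q'}$. After rescaling,
\begin{equation}
\mathrm{Re}\,G=\sum_\alpha w_\alpha\bigotimes_{f\in F_v}y_{\alpha f},\qquad\|y_{\alpha f}\|\le\frac1\Delta ,
\end{equation}
where the $w_\alpha$ are probabilities and the $y_{\alpha f}\in\mathcal A_f$ are Hermitian.

Let $\theta_f=\pm1$, $f\in F_v$, be uniformly random signs subject to $\prod_f\theta_f=1$. The product of the signs over any nonempty proper subset of $F_v$ has mean zero. Consequently
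\begin{equation}
\sigma+\mathrm{Re}\,G=\sum_\alpha w_\alpha\,\mathbb E_\theta\bigotimes_{f\in F_v}\left(1+h_f+\theta_fy_{\alpha f}\right).
\end{equation}

The second part of Eq.~(\ref{split}) is thus a positive combination of terms (\ref{form}) with the set of bonds $I\setminus I_v$. The new operators $h_f+\theta_fy_{\alpha f}$ lie in $\mathcal A_f$, so they commute with all remaining factors. Their norms have grown by at most $1/\Delta$. This completes the induction.

\begin{thebibliography}{99}
\bibitem{kitaev} A. Yu. Kitaev, Ann. Phys. \textbf{303}, 2 (2003).
\bibitem{dennis} E. Dennis, A. Kitaev, A. Landahl and J. Preskill, J. Math. Phys. \textbf{43}, 4452 (2002).
\bibitem{bombin} H. Bombin and M. A. Martin-Delgado, Phys. Rev. Lett. \textbf{97}, 180501 (2006).
\bibitem{kp} A. Kitaev and J. Preskill, Phys. Rev. Lett. \textbf{96}, 110404 (2006).
\bibitem{lw} M. Levin and X.-G. Wen, Phys. Rev. Lett. \textbf{96}, 110405 (2006).
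\bibitem{karg08} M. Kargarian, Phys. Rev. A \textbf{78}, 062312 (2008).
\bibitem{cc07} C. Castelnovo and C. Chamon, Phys. Rev. B \textbf{76}, 184442 (2007).
\bibitem{iblisdir} S. Iblisdir, D. P\'erez-Garc\'ia, M. Aguado and J. Pachos, Phys. Rev. B \textbf{79}, 134303 (2009).
\bibitem{cc08} C. Castelnovo and C. Chamon, Phys. Rev. B \textbf{78}, 155120 (2008).
\bibitem{karg09} M. Kargarian, \emph{Finite temperature topological order in 2D topological color codes}, arXiv:0904.4492.
\bibitem{hastings} M. B. Hastings, Phys. Rev. Lett. \textbf{107}, 210501 (2011).
\bibitem{tikku} A. Tikku and I. H. Kim, \emph{Circuit depth versus energy in topologically ordered systems}, arXiv:2210.06796.
\bibitem{blmt} A. Bakshi, A. Liu, A. Moitra and E. Tang, \emph{High-temperature Gibbs states are unentangled and efficiently preparable}, arXiv:2403.16850.
\bibitem{bcp} A. Bakshi, S. Choi and S. Pilatowsky-Cameo, \emph{Entanglement in quantum spin chains is strictly finite at any temperature}, arXiv:2602.13386.
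\bibitem{scalet} S. O. Scalet, \emph{Spatial entanglement sudden death in spin chains at all temperatures}, arXiv:2602.20694.
\bibitem{psbm} S. Pilatowsky-Cameo, G. Styliaris, A. Bakshi and D. Malz, \emph{One-dimensional quantum Gibbs states in constant circuit depth}, arXiv:2609.35973.
\bibitem{harley} D. Harley and R. Koenig, \emph{Fault-tolerant one-shot entanglement generation with constant-sized quantum devices in the plane}, arXiv:2604.05870.
\bibitem{lly} Z. Li, D. Lee and B. Yoshida, \emph{How much entanglement is needed for topological codes and mixed states with anomalous symmetry?}, arXiv:2405.07970.
\bibitem{bv} S. Bravyi and M. Vyalyi, Quantum Inf. Comput. \textbf{5}, 187 (2005).
\bibitem{szh} S. Sang, Y. Zou and T. H. Hsieh, Phys. Rev. X \textbf{14}, 031044 (2024).
\bibitem{bhv} S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. \textbf{97}, 050401 (2006).
\bibitem{haah} J. Haah, Commun. Math. Phys. \textbf{342}, 771 (2016).
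\bibitem{cong} I. Cong \emph{et al.}, \emph{Enhancing detection of topological order by local error correction}, arXiv:2209.12428.
\bibitem{jkq} C.-M. Jian, I. H. Kim and X.-L. Qi, \emph{Long-range mutual information and topological uncertainty principle}, arXiv:1508.07006.
\bibitem{fvg} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).
\end{thebibliography}

\end{document}
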